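\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}

\begin{document}

\title{A Characterization of All Cancellable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine which abelian groups can be cancelled from direct sums. Let $\Fin(A)$ be the ideal of endomorphisms of $A$ which factor through a finitely generated free group. We show that an arbitrary abelian group $A$ is cancellable if and only if the ring $E(A)/\Fin(A)$ has $1$ in the stable range. There is no restriction on the cardinality or the torsion of $A$, and the proof is in ZFC. It follows that cancellation is equivalent to substitution for groups with no infinite cyclic summand. On the other hand, there are uncountable cancellable groups in which no non-zero summand has the substitution property.
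\end{abstract}

\section{Introduction}

The last of Kaplansky's three test problems \cite{Kaplansky54} asks whether a finitely generated abelian group $A$ can always be removed from both sides of an isomorphism $A \oplus G \cong A \oplus H$. Walker \cite{Walker56} and Cohn \cite{Cohn56} proved that it can. This left the general problem of finding all of the abelian groups $A$ such that $A \oplus G \cong A \oplus H$ implies $G \cong H$ for all abelian $G$ and $H$. Such groups are called \emph{cancellable}. In this paper we solve the general problem.

Groups are abelian unless we say otherwise, and $E(A)$ denotes the endomorphism ring of $A$. The main source of cancellable groups is the following condition.

\begin{definition}
A ring $R$ \emph{has $1$ in the stable range} if the coset $b + cR$ contains a unit whenever $bR + cR = R$.
\end{definition}

\noindent Evans \cite{Evans73} showed that $A$ is cancellable if $E(A)$ has $1$ in the stable range. That hypothesis is equivalent to the \emph{substitution property}: two summands of a group which both have complements isomorphic to $A$ have a common complement (see \cite{Warfield80}). The group $\Z$ is cancellable without having the substitution property. Among the subgroups of $\Q$ it is the only such group.

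\begin{theorem}[Fuchs and Loonstra \cite{FuchsLoonstra71}]\label{thm:FL}
A torsion-free group $A$ of rank $1$ is cancellable exactly when $A \cong \Z$ or $E(A)$ has $1$ in the stable range.
\end{theorem}

Later characterizations have concerned groups which are small in some sense. Stelzer \cite{Stelzer85} found a necessary condition for torsion-free groups of finite rank, and settled the strongly indecomposable case. Blazhenov gave a criterion for all torsion-free groups of finite rank, whose final form is in \cite{Blazhenov24}. Breaz \cite{Breaz20,Breaz20b} extended Stelzer's work to some mixed groups of finite torsion-free rank. For $p$-groups there are sufficient conditions of Crawley \cite{Crawley65} and of G\"obel and May \cite{GobelMay03}, for countable groups and their direct sums. Harrison-Trainor and Ho \cite{HH19} showed that Theorem \ref{thm:FL} cannot be simplified, and that cancellation is $\Pi^1_1$ $m$-hard in infinite rank. They pointed out that in infinite rank no characterization was known. There was not even a bound on the complexity of the property, since its definition refers to groups $G$ and $H$ of every size.

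We show that a single condition works for every group. Let $\Fin(A)$ be the ideal of $E(A)$ consisting of the maps which factor through $\Z^n$ for some $n$.

\begin{theorem}\label{thm:main}
An abelian group $A$ is cancellable if and only if $E(A)/\Fin(A)$ has $1$ in the stable range.
\end{theorem}

\noindent This accounts for the exception in Theorem \ref{thm:FL}: when $A = \Z$ the quotient is the zero ring. If $A$ has no summand isomorphic to $\Z$, then $\Hom(A,\Z) = 0$ and so $\Fin(A) = 0$. We get the converse of Evans's theorem for all such groups, which include all torsion groups and all cotorsion groups.

\begin{corollary}\label{cor:subst}
A group with no summand isomorphic to $\Z$ is cancellable if and only if it has the substitution property.
\end{corollary}

One might now expect every cancellable group to be the direct sum of a finitely generated free group and a group with the substitution property. For uncountable groups this is false, and the quotient ring in Theorem \ref{thm:main} is really needed.

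\begin{theorem}\label{thm:example}
There is an uncountable cancellable torsion-free group in which no non-zero summand has the substitution property.
\end{theorem}

\noindent In Section \ref{sec:cons} we also determine the abelian groups which cancel from direct products of non-abelian groups, and we give upper bounds for the index sets studied in \cite{HH19}.

The hard direction of Theorem \ref{thm:main} is to get ring-theoretic information out of cancellation. The general strategy goes back to \cite{FuchsLoonstra71} and \cite{Stelzer85}: one applies cancellation to a test group $G$ which has few automorphisms and receives few maps from $A$. When $A$ is arbitrary, each kind of test group that we can build ignores certain endomorphisms of $A$. So we use several tests in turn, each one handling what the previous ones ignored. The test groups are built in Section \ref{sec:test}. Their generators are indexed by pairs of sequences, as in Shelah's black box for $\aleph_n$-free groups \cite{Shelah07}, and they are made rigid using disjoint stationary sets, a standard device (see \cite{EklofMekler02}). Two kinds of endomorphism escape all of the tests. We treat these in Section \ref{sec:remove}, using the exchange property and a back-and-forth argument in the spirit of \cite{Crawley65}.

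Our test groups are uncountable even when $A$ is countable. We do not address the conjectures of \cite{HH19} that countable tests suffice for countable groups and that the index set is $\Pi^1_2$ $m$-hard. For uncountable $A$, large tests cannot be avoided (Remark \ref{rem:large}).

\section{Background on Abelian Groups}

We write $tG$ for the torsion subgroup of $G$, and $\widehat{\Z}$ for the ring $E(\Q/\Z)$. Every torsion group is a $\widehat{\Z}$-module in a unique way. A group is \emph{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. An epimorphism is \emph{pure} if its kernel is pure, or equivalently, if every element has a preimage of the same order. We will use the following facts from \cite{Fuchs70} freely.

\begin{itemize}
\item Subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic. Countable subgroups of products of copies of $\Z$ are free, and countable torsion subgroups of products of finite cyclic groups are $\Sigma$-cyclic. Maps from $\Sigma$-cyclic groups lift along pure epimorphisms. Every group $K$ is a pure epimorphic image of a $\Sigma$-cyclic group, which can be taken to be torsion if $K$ is.

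\item A group $C$ is \emph{cotorsion} if every map $K \to C$ extends to $G$ whenever $K \subseteq G$ and $G/K$ is torsion-free. Quotients of cotorsion groups are cotorsion, and cotorsion groups have no non-zero maps to $\Z$. Each cotorsion group is the direct sum of a torsion-free group and a $\widehat{\Z}$-module. Every group $K$ is contained in a cotorsion group $K^\bullet$ with $K^\bullet/K$ torsion-free and divisible. If $K$ is reduced we take $K^\bullet$ to be reduced, and then each endomorphism of $K$ extends uniquely to $K^\bullet$.

\item A group $D$ is \emph{algebraically compact} if maps into $D$ extend from pure subgroups. Such groups are cotorsion. A cotorsion group which is torsion or torsion-free is algebraically compact. Every group is a pure subgroup of an algebraically compact group, with divisible quotient.
\end{itemize}

Algebraically compact groups have the exchange property \cite{ZZ78}. By Nicholson's criterion \cite{Nicholson77}, this gives:

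\begin{theorem}\label{thm:exchange}
If $D$ is algebraically compact and $s \in E(D)$, then there is an idempotent $e \in sE(D)$ with $1-e \in (1-s)E(D)$.
\end{theorem}

For a prime $p$ and $n < \omega$, let $U_{p,n}(G) = (p^nG)[p]/(p^{n+1}G)[p]$. This is an additive functor which depends only on $tG$. Its elements are the classes $[p^n y]$ with $p^{n+1}y = 0$, and $[p^ny] \neq 0$ exactly when $y$ generates a summand of order $p^{n+1}$. We say that $G$ has \emph{finite Ulm invariants} if all of these spaces are finite. We write maps between direct sums as matrices acting on columns.

\begin{lemma}\label{lem:basic}
Let $A$ be cancellable and let $T = tA$.
\begin{enumerate}
\item Every summand of $A$ is cancellable.
\item Every split epimorphism $A \oplus G \to A$ is the first row of an automorphism of $A \oplus G$.
\item Every map from $A$ to a free group has finitely generated image.
\item $A$ has finite Ulm invariants.
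\item Suppose that $(\phi_i)$ is a family of maps from $T$ to finite groups, and that each element of $T$ is killed by all but countably many $\phi_i$. Then all but countably many $\phi_i$ are zero. In particular, every map from $T$ to a $\Sigma$-cyclic group has countable image.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear, and (2) holds because the kernel is isomorphic to $G$. A cancellable group has no summand of the form $Y \oplus Y \oplus \cdots$ with $Y \neq 0$. Taking $Y = \Z$ gives (3). Taking $Y$ finite cyclic gives (4), since the homogeneous components of a basic subgroup of $T$ are summands of $A$. So $T$ has a countable subgroup $B$ with $T/B$ divisible. A map from $T$ to a finite group is zero if it kills $B$, and this gives (5).
\end{proof}

An \emph{ideal} is a collection of homomorphisms which is closed under sums and under composition on either side with arbitrary homomorphisms. For example, if a class of groups is closed under finite direct sums, then the maps which factor through its members form an ideal. Finally, we need an observation of Vaserstein \cite{Vaserstein84}.

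\begin{lemma}\label{lem:right}
A ring $S$ has $1$ in the stable range if and only if, for all $a,b \in S$, some element of $b + (1-ba)S$ is right invertible.
\end{lemma}
\begin{proof}
It is enough to see that under the second condition, $wa = 1$ implies that $w$ is a unit. Choose a right invertible $a' \in a + (1-aw)S$. Then $wa' = 1$, so $a'$ is a unit with inverse $w$.
\end{proof}

\section{From the Stable Range to Cancellation}

We begin with the easier direction. It combines Evans's argument with the cancellation of $\Z^m$, and the only new point is that a certain index vanishes.

\begin{lemma}\label{lem:index}
Let $w \in E(A)$ be a unit modulo $\Fin(A)$. Then for some $m$ and $n$ there is a split epimorphism $(w,\beta) \colon A \oplus \Z^m \to A$ with kernel isomorphic to $\Z^n$. If $E(A)/\Fin(A)$ has $1$ in the stable range, then $m = n$.
\end{lemma}
\begin{proof}
Let $a$ be an inverse of $w$ modulo $\Fin(A)$, and write $1 - wa = \beta\alpha$ with $\alpha \colon A \to \Z^m$ and $\beta \colon \Z^m \to A$. Then $(w,\beta)$ is a split epimorphism. If $(y,z)$ is in its kernel, then $y = (1-aw)y - a\beta z$. So the inclusion of the kernel factors through a finitely generated free group, and the kernel is isomorphic to some $\Z^n$.

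Reduce modulo a prime $p$. We see that the map induced by $w$ on $A/pA$ has finite kernel and cokernel, and that the difference of their dimensions is $n - m$. Call this number the \emph{index} of $w$. It does not depend on $p$.

Now suppose that $E(A)/\Fin(A)$ has $1$ in the stable range. Modulo $\Fin(A)$ we have
\[ (3w-2)(3a-2) + 6(w+a-2) \equiv 1. \]
So some $w' = 3w - 2 + 6h$ is a unit modulo $\Fin(A)$. On $A/2A$ it agrees with $w$, and on $A/3A$ it is the identity. Thus $w$ and $w'$ have the same index, and this index is $0$.
\end{proof}

\begin{proposition}\label{prop:suff}
If $E(A)/\Fin(A)$ has $1$ in the stable range, then $A$ is cancellable.
\end{proposition}
\begin{proof}
Suppose that $A \oplus G \cong A \oplus H$. Then there is a split epimorphism $(b,u) \colon A \oplus G \to A$ with kernel isomorphic to $H$. Write $ba + uv = 1$, and choose $x \in E(A)$ so that $w = b + uvx$ is a unit modulo $\Fin(A)$. The map $(w,u)$ is the composite of $(b,u)$ with an automorphism of $A \oplus G$, so it is also a split epimorphism with kernel isomorphic to $H$.

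Take $\beta \colon \Z^m \to A$ as in Lemma \ref{lem:index}, and consider the kernel of $(w,u,\beta) \colon A \oplus G \oplus \Z^m \to A$. It is isomorphic to $H \oplus \Z^m$ because $(w,u)$ splits, and to $G \oplus \Z^m$ because $(w,\beta)$ splits. By the theorem of Walker and Cohn, $G \cong H$.
\end{proof}

\section{Test Groups}\label{sec:test}

Throughout this section $A$ is a cancellable group, $T = tA$, and $u_0 \colon G_0 \to A$ is a homomorphism. We will enlarge $G_0$ so that automorphisms act almost as scalars on the kernel of $u_0$, while adding almost no new maps from $A$. There are two versions.

\begin{proposition}\label{prop:tf}
There are a group $G \supseteq G_0$ and an extension $u \colon G \to A$ of $u_0$ such that:
\begin{enumerate}
\item $G/G_0$ is torsion-free, and every cotorsion subgroup of $G$ is contained in $G_0$.
\item Every map $A \to G$ is the sum of a map into $G_0$ and a map which factors through a free group.
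\item For each automorphism $\theta$ of $A \oplus G$, there is $\epsilon = \pm 1$ such that the restriction of $\theta - \epsilon$ to $\ker u_0$ factors through a cotorsion group.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:tor}
There are a group $G \supseteq G_0$ and an extension $u \colon G \to A$ of $u_0$ such that:
\begin{enumerate}
\item $G = G_0 + tG$.
\item Every map $T \to G$ is the sum of a map into $G_0$ and a map which factors through a torsion $\Sigma$-cyclic group.
\item For each automorphism $\theta$ of $A \oplus G$, there is a unit $q \in \widehat{\Z}$ such that the restriction of $\theta - q$ to $t(\ker u_0)$ factors through $tD$ for some algebraically compact $D$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Propositions \ref{prop:tf} and \ref{prop:tor}]
For the first proposition, let $L = \Q$, $K = \ker u_0$, and $o_n = 0$. For the second, let $L = \Q/\Z$, $K = t(\ker u_0)$, and $o_n = n!$. In both cases let $\ell_n$ be the image of $1/n!$ in $L$. Then $\ell_n = (n+1)\ell_{n+1}$ and $\langle \ell_n \rangle \cong \Z/o_n\Z$.

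Let $Y$ be a group, and let $\vec{a} = (a_n)_{n < \omega}$ be a sequence in $Y$ with $o_na_n = 0$. Adjoining to $Y$ elements $w_n$ with
\begin{equation}\label{eq:ext}
o_nw_n = 0, \qquad w_n - (n+1)w_{n+1} = a_n
\end{equation}
gives a pure extension of $Y$ by $L$, whose class we denote by $[\vec{a}]$. Every element of the group $\Pext(L,Y)$ of pure extensions has this form, as one sees by lifting each $\ell_n$ to an element of the same order. Both $\Ext(L,Y)$ and $\Pext(L,Y)$ are modules over the commutative ring $E(L)$.

\paragraph{Construction} Let $X$ and $X'$ be two copies of $\bigoplus_n \Z/o_n\Z$. Put
\[ G_1 = G_0 \oplus X \oplus X', \qquad K_1 = K \oplus X \oplus X', \qquad M_1 = A \oplus G_1. \]
Choose a cardinal $\kappa \geq |M_1|$ with $\kappa^{\aleph_0} = \kappa$. Let $\lambda = \kappa^+$ and $\mu = (2^\lambda)^+$, and note that $\lambda^{\aleph_0} = \lambda$. Let $\mc{E}$ be the set of sequences $\vec{a}$ in $K_1$ with $o_na_n = 0$. Since $|\mc{E}| \leq \kappa$, we can partition the ordinals below $\lambda$ of cofinality $\omega$ into stationary sets $S_{\vec{a}}$, one for each $\vec{a} \in \mc{E}$.

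A \emph{ladder} is a strictly increasing $\omega$-sequence of ordinals. A \emph{stem of level $n$} is a strictly increasing sequence of length $2n+1$, and its \emph{top} is its last entry. A ladder $\zeta$ has two stems of each level,
\[ \zeta_n^+ = (\zeta(0),\ldots,\zeta(2n-1),\zeta(2n)), \qquad \zeta_n^- = (\zeta(0),\ldots,\zeta(2n-1),\zeta(2n+1)). \]
From now on $\zeta$ and $s$ range over the ladders and stems in $\lambda$, while $\rho$ and $r$ range over those in $\mu$. A \emph{branch} is a pair $j = (\zeta,\rho)$. Its \emph{label} is the sequence $\vec{a}^{\,j} \in \mc{E}$ such that $\sup\zeta \in S_{\vec{a}^{\,j}}$. A \emph{node} is a pair $i$ of the form $(s,\rho)$ or $(\zeta,r)$, and its level $|i|$ is the level of the stem. The nodes of the branch $(\zeta,\rho)$ are $(\zeta_n^\pm,\rho)$ and $(\zeta,\rho_n^\pm)$ for $n < \omega$. Two different branches share only finitely many nodes.

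We obtain $G$ from $G_1$ by adjoining generators $x_i$ for all nodes $i$, and $y_{j,n}$ for all branches $j$ and $n < \omega$. The relations are
\begin{equation}\label{eq:rel}
o_{|i|}x_i = 0, \qquad o_ny_{j,n} = 0, \qquad y_{j,n} - (n+1)y_{j,n+1} = k_{j,n} + a^j_n,
\end{equation}
where for $j = (\zeta,\rho)$ we put
\[ k_{j,n} = \bigl(x_{\zeta_n^+,\rho} - x_{\zeta_n^-,\rho}\bigr) + \bigl(x_{\zeta,\rho_n^+} - x_{\zeta,\rho_n^-}\bigr). \]
Since $u_0$ kills $K$, we can extend it to $u \colon G \to A$ by sending $X$, $X'$, and all of the new generators to zero. Let $M = A \oplus G$ and $N = M/M_1 = G/G_1$.

\paragraph{Verification} Suppose that we use only the $y_{j,n}$ with $n \leq m$, and the relations among them. Then the last relation in \eqref{eq:rel} just defines $y_{j,n}$ for $n < m$, and we get the direct sum of $G_1$ and a $\Sigma$-cyclic group. As $G$ is the direct limit of these groups, $G_1$ is a pure subgroup of $G$.

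We attach coordinates to the elements $g \in M$. For a branch $j$, let $g \mapsto g(j)$ be the map $M \to L$ which sends each $y_{j,n}$ to $\ell_n$, and kills $M_1$ and all of the other generators. For a node $i$, let $g \mapsto g(i)$ be the map $M \to \langle \ell_{|i|} \rangle$ defined as follows. It sends $x_i$ to $\ell_{|i|}$. If $i$ is a node of $j$ and $n \leq |i|$, it sends $y_{j,n}$ to $\pm\ell_n$, with the sign that $x_i$ has in $k_{j,|i|}$. It kills $M_1$ and all of the other generators. These maps respect \eqref{eq:rel}. By checking on generators, we see that:
\begin{enumerate}
\item[(i)] For each $g$, only finitely many $g(j)$ and countably many $g(i)$ are non-zero. The nodes $(s,\rho)$ with $g(s,\rho) \neq 0$ involve only finitely many $\rho$, and the nodes $(\zeta,r)$ with $g(\zeta,r) \neq 0$ involve only finitely many $\zeta$.
\item[(ii)] If $j = (\zeta,\rho)$, then $g(j) = g(\zeta_n^+,\rho) = g(\zeta,\rho_n^+)$ for all large $n$.
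\end{enumerate}
The quotient of $M$ by $M_1$ and the $x_i$ is $\bigoplus_j L$, with coordinates $g(j)$. So by (ii), if every $g(i)$ is zero then $g \in M_1$. Thus the node coordinates embed $N$ in a product of cyclic groups, which are all infinite if $L = \Q$ and all finite if $L = \Q/\Z$. Part (1) of each proposition follows. Note also that $\Hom(L,N) = 0$.

\begin{claim}\label{cl:free}
If $L = \Q$, every map $\phi \colon A \to N$ has free image. If $L = \Q/\Z$, every map $\phi \colon T \to N$ has $\Sigma$-cyclic image.
\end{claim}
\begin{proof}
Say that a node or branch is \emph{used} if its coordinate is non-zero on the image of $\phi$. We first show that only countably many $\rho$ occur in used nodes $(s,\rho)$. If $L = \Q/\Z$, this follows from (i) and Lemma \ref{lem:basic}(5). If $L = \Q$, there are only finitely many such $\rho$. Otherwise, choose infinitely many used nodes $(s,\rho)$ with distinct $\rho$. By (i), their coordinates define a map from $A$ to a free group. Its image is not finitely generated, contradicting Lemma \ref{lem:basic}(3). In the same way, only countably many $\zeta$ occur in used nodes $(\zeta,r)$.

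By (ii), only countably many branches are used. Let $N_0 \subseteq N$ be generated by the $y_{j,n}$ for these branches and the $x_i$ for their nodes. Then $N_0$ is countable, and so it is $\Sigma$-cyclic. The image of $\phi$ lies in the direct sum of $N_0$ and the groups $\langle x_i \rangle$ for the remaining nodes.
\end{proof}

Part (2) of each proposition follows. Indeed, given a map into $G$, its image in $N$ is $\Sigma$-cyclic and so lifts to $G$. After subtracting the lifted map we have a map into $G_1$, and $X \oplus X'$ is $\Sigma$-cyclic.

We now turn to (3). We use the same notation for a class in $\Pext(L,K_1)$ and for its image in $\Ext(L,M)$.

\begin{claim}\label{cl:rigid}
For each endomorphism $\theta$ of $M$ and each $\vec{a} \in \mc{E}$, there is $q \in E(L)$ such that $\theta_*[\vec{a}] = q[\vec{a}]$ in $\Ext(L,M)$.
\end{claim}
\begin{proof}
Given a set $\Omega$ of ordinals, call a node or branch \emph{old} if all of the ordinals appearing in it are in $\Omega$, and \emph{new} otherwise. Let $M'$ be generated by $M_1$, the $x_i$ with $i$ old, and the $y_{j,n}$ with $j$ old. Choose $\Omega$ of size at most $\kappa$ so that $\theta(K_1) \subseteq M'$. Then $|M'| \leq \kappa$. An old branch has only old nodes, and a new branch has only finitely many old nodes.

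We define two maps on $M$. Let $\overline{M}$ be obtained from $M'$ by adjoining, for each $\vec{b} \in \mc{E}$, a solution $(w_{\vec{b},n})_n$ to the equations \eqref{eq:ext} for $\vec{b}$. Then $|\overline{M}| \leq \kappa$ and $\overline{M}/M' = \bigoplus_{\vec{b}} L$. Define $\sigma \colon M \to \overline{M}$ to be the identity on $M'$, to kill the new $x_i$, and for new $j$ to satisfy
\[ \sigma(y_{j,n}) = w_{\vec{a}^{\,j},n} + \sum_{m \geq n} \frac{m!}{n!}\,\sigma(k_{j,m}). \]
The sum is finite, and the relations \eqref{eq:rel} are respected.

For $g \in M$, let $\tau(g)$ be the function on the stems in $\lambda$ given by
\[ \tau(g)(s) = \sum_{\rho \,:\, (s,\rho) \text{ is new}} g(s,\rho). \]
By (i) this sum is finite, and $\tau(g)$ has countable support. The map $\tau$ is additive and kills $M'$. For each ladder $\zeta$, the values $\tau(g)(\zeta_n^+)$ are eventually constant, and we call the eventual value $\tau(g)(\zeta)$. It is the sum of the $g(\zeta,\rho)$ over the new branches $(\zeta,\rho)$, as one checks on generators. Therefore
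\begin{equation}\label{eq:sum}
\text{the $\vec{b}$-component of $\sigma(g) + M'$ is } \sum_{\zeta \,:\, \sup\zeta \in S_{\vec{b}}} \tau(g)(\zeta).
\end{equation}

Next we choose a branch $j = (\zeta,\rho)$, beginning with $\rho$. Suppose that we have chosen the sequence $r_0$ of its first $2n$ entries. Colour each $\alpha < \mu$ above these entries by the function
\[ \zeta \mapsto \bigl(\sigma\theta(x_{\zeta,r_0\alpha}),\ \tau\theta(x_{\zeta,r_0\alpha})\bigr). \]
There are at most $2^\lambda < \mu$ colours, so we can let $\rho(2n) < \rho(2n+1)$ be two ordinals of the same colour. Then $\sigma\theta$ and $\tau\theta$ kill $x_{\zeta,\rho_n^+} - x_{\zeta,\rho_n^-}$ for every $\zeta$ and $n$.

Now let $s_0$ be an increasing sequence in $\lambda$ of even length, and let $\gamma < \lambda$ be above its entries. Colour each $\alpha \in [\gamma,\lambda)$ by $\sigma\theta(x_{s_0\alpha,\rho})$ together with the restriction of $\tau\theta(x_{s_0\alpha,\rho})$ to the stems with top below $\gamma$. There are at most $\kappa^{\aleph_0} = \kappa$ colours, so we can fix $\alpha < \alpha'$ of the same colour. Choose $f(s_0,\gamma) < \lambda$ above $\alpha'$ and above the tops of all of the stems in the support of $\tau\theta(x_{s_0\alpha,\rho} - x_{s_0\alpha',\rho})$.

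As $S_{\vec{a}}$ is stationary, it contains an ordinal $\nu$ which is closed under $f$. Let $(\nu_n)$ be cofinal in $\nu$, and put $\gamma_0 = 0$. Given $\gamma_n$ and the sequence $s_0$ of the first $2n$ entries of $\zeta$, let $\zeta(2n) < \zeta(2n+1)$ be the pair fixed for $(s_0,\gamma_n)$, and let $\gamma_{n+1} = \max(f(s_0,\gamma_n),\nu_n)$. Then $\sup\zeta = \sup_n\gamma_n = \nu$, so $j = (\zeta,\rho)$ has label $\vec{a}$. Write
\[ F_n = \tau\theta(y_{j,n}), \qquad H_n = \tau\theta(k_{j,n}). \]
We have arranged that $\sigma\theta(k_{j,n}) = 0$, and that $H_n$ is supported on stems with top in $[\gamma_n,\gamma_{n+1})$. Since $\theta(a_n) \in M'$, we also have $F_n = (n+1)F_{n+1} + H_n$.

If the top of $s$ is not in $[\gamma_m,\nu)$, then $F_m(s) = (n!/m!)F_n(s)$ for all $n \geq m$. These values lie in a fixed cyclic group, so $F_m(s) = 0$. It follows that for every ladder $\zeta'$,
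\begin{equation}\label{eq:supp}
F_m(\zeta') \neq 0 \ \Longrightarrow\ \gamma_m < \sup\zeta' \leq \nu, \qquad\qquad H_n(\zeta') \neq 0 \ \Longrightarrow\ \sup\zeta' \leq \gamma_{n+1}.
\end{equation}
Fix $m$. Only finitely many $F_m(\zeta')$ are non-zero, so we can choose $l > m$ such that each such $\zeta'$ has $\sup\zeta' \leq \gamma_l$ or $\sup\zeta' = \nu$. We have
\[ F_m = \tau\theta(k) + \frac{l!}{m!}F_l, \qquad \text{where } k = \sum_{m \leq n < l} \frac{n!}{m!}\,k_{j,n}. \]
Then $F_m(\zeta') = \tau\theta(k)(\zeta')$ whenever $\sup\zeta' \neq \nu$. Indeed, by \eqref{eq:supp}, if $\sup\zeta' \leq \gamma_l$ then $F_l(\zeta') = 0$, and otherwise both sides are zero. So by \eqref{eq:sum}, for each $\vec{b} \neq \vec{a}$ the elements $\sigma\theta(y_{j,m})$ and $\sigma\theta(k) = 0$ have the same $\vec{b}$-component modulo $M'$.

Thus all of the elements $\sigma\theta(y_{j,n})$ lie in the subgroup generated by $M'$ and the $w_{\vec{a},n}$, which is the extension of $M'$ by $L$ with class $[\vec{a}]$. They satisfy $o_n\sigma\theta(y_{j,n}) = 0$ and
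\[ \sigma\theta(y_{j,n}) - (n+1)\sigma\theta(y_{j,n+1}) = \theta(a_n). \]
So $\theta \colon K_1 \to M'$ extends to a map between the extensions of $K_1$ and of $M'$ given by $\vec{a}$. If $q \in E(L)$ is the induced map on the quotients, then $\theta_*[\vec{a}] = q[\vec{a}]$ in $\Ext(L,M')$, and hence in $\Ext(L,M)$.
\end{proof}

\begin{claim}\label{cl:scalar}
For each automorphism $\theta$ of $M$, there is a unit $q \in E(L)$ such that $\theta_*e = qe$ in $\Ext(L,M)$ for every $e \in \Pext(L,K \oplus X)$. The corresponding unit for $\theta^{-1}$ is $q^{-1}$.
\end{claim}
\begin{proof}
Since $\Hom(L,N) = 0$, the map $\Ext(L,M_1) \to \Ext(L,M)$ is injective. Let $e^* \in \Pext(L,X')$ be the class of the sequence of standard generators of $X'$. The corresponding extension is the $\Sigma$-cyclic group $\bigoplus_n \langle w_n \rangle$, which receives no non-zero map from $L$. So $e^*$ has zero annihilator in $E(L)$.

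By Claim \ref{cl:rigid}, there are $q$, $q_1$, and $q_2$ with $\theta_*e^* = qe^*$, $\theta_*e = q_1e$, and $\theta_*(e+e^*) = q_2(e+e^*)$. Then $(q_2-q_1)e + (q_2-q)e^* = 0$ in $\Ext(L,M)$, and hence in $\Ext(L,M_1)$. Projecting to $X'$ gives $q_2 = q$. So $\theta_*e = q_1e = qe$, and $q$ does not depend on $e$. If $q'$ is obtained in the same way from $\theta^{-1}$, then $qq'e^* = e^*$, and so $qq' = 1$.
\end{proof}

Suppose that $L = \Q$, and write $q = m/n$. The restriction of $n\theta - m$ to $K \oplus X$ kills $\Ext(\Q,K \oplus X)$. Since $(K \oplus X)^\bullet/(K \oplus X)$ is a direct sum of copies of $\Q$, this restriction extends to $(K \oplus X)^\bullet$. So its image lies in a cotorsion subgroup of $M$, and hence in $A \oplus G_0$. Let $g$ be a basis element of the free group $X$. Then $n\theta(g) - mg \in A \oplus G_0$. As $N$ is torsion-free, $\theta(g) \in M_1$, and comparing the coefficients of $g$ shows that $q$ is an integer. The same holds for $q^{-1}$, so $q = \pm 1$. Taking $n = 1$ above proves Proposition \ref{prop:tf}(3).

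Suppose that $L = \Q/\Z$. Maps between torsion groups are $\widehat{\Z}$-linear, so the action of $q$ on $\Ext(L,K)$ is also the one induced by multiplication by $q$ on $K$. Thus the restriction of $\theta - q$ to $K$ kills $\Pext(L,K)$. Embed $K$ purely in an algebraically compact group $D$ with $D/K$ divisible. Then $K$ is pure in $tD$, and $tD/K$ is a divisible torsion group, hence a summand of a direct sum of copies of $L$. So the restriction of $\theta - q$ to $K$ extends to $tD$. This proves Proposition \ref{prop:tor}(3).
\end{proof}

\section{Algebraically Compact and Cyclic Summands}\label{sec:remove}

The test groups tell us nothing about maps which factor through algebraically compact groups or $\Sigma$-cyclic groups. In this section we show that certain summands of these kinds can be removed from the domain of a split epimorphism onto $A$.

\begin{lemma}\label{lem:ac}
Let $A$ be cancellable, let $D$ be algebraically compact, and let $W = A \oplus Z$. If $(f,\beta) \colon W \oplus D \to A$ is a split epimorphism, then so is $f + \beta h$ for some $h \colon W \to D$.
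\end{lemma}
\begin{proof}
Write $fg + \beta\alpha = 1$. By Theorem \ref{thm:exchange}, there are $r,s \in E(D)$ such that $e_0 = \alpha\beta r$ is idempotent and $1 - e_0 = (1-\alpha\beta)s$. We may assume that $re_0 = r$. Then $e = \beta r\alpha$ is an idempotent of $E(A)$, and $\alpha(1-e) = (1-e_0)\alpha$. So
\[ 1 - e = (1-\beta\alpha)(1-e) + \beta(1-\alpha\beta)s\alpha = fg\,(1 - e + \beta s\alpha). \]
Hence $(1-e)f \colon W \to (1-e)A$ is a split epimorphism. The group $(1-e)A$ is cancellable by Lemma \ref{lem:basic}(1), so the kernel is isomorphic to $eA \oplus Z$. Thus there is an isomorphism $W \to (1-e)A \oplus eA \oplus Z$ whose first component is $(1-e)f$. Dropping the last component gives a split epimorphism $f' \colon W \to A$ with $(1-e)f' = (1-e)f$. Then $f' - f = e(f'-f)$ factors through $\beta$.
\end{proof}

\begin{lemma}\label{lem:common}
Let $P_1$ and $P_2$ be summands of a countable torsion $\Sigma$-cyclic group $B$. Suppose that for each $p$ and $n$, some subspace of $U_{p,n}(P_1) \cap U_{p,n}(P_2)$ has the same finite codimension in $U_{p,n}(P_1)$ and in $U_{p,n}(P_2)$. Then $P_1$ and $P_2$ have a common complement in $B$.
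\end{lemma}
\begin{proof}
Call a finite subgroup $Y$ \emph{good} if, for $i = 1,2$, the sum $P_i' = Y + P_i$ is direct and is a summand of $B$. The zero subgroup is good. If $Y$ is good, then $P_1'$ and $P_2'$ again satisfy the hypothesis of the lemma.

Let $Y$ be good, and let $y$ generate a summand of order $p^{n+1}$ of a complement of $P_1'$. We show that there is $z \in P_1'$ such that $Y + \langle y+z \rangle$ is good. Write $U = U_{p,n}$, and note that $[p^ny] \notin U(P_1')$. If $[p^ny] \notin U(P_2')$, let $z = 0$. Otherwise $U(P_2') \not\subseteq U(P_1')$, and by the hypothesis on codimensions, $U(P_1') \not\subseteq U(P_2')$. In this case choose $z \in P_1'$ with $p^{n+1}z = 0$ and $[p^nz] \notin U(P_2')$. Either way, $[p^n(y+z)]$ lies in neither $U(P_i')$. So $y + z$ generates a summand of order $p^{n+1}$ in each $B/P_i'$, and $Y + \langle y+z \rangle$ is good.

The complement of $P_1'$ is $\Sigma$-cyclic. So by repeating this finitely many times, we can enlarge $Y$ to a good subgroup $Y'$ such that $Y' + P_1$ contains any given element of $B$. The same is true for $P_2$. Going back and forth, we build a chain of good subgroups whose union is a common complement.
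\end{proof}

\begin{lemma}\label{lem:cyc}
Let $A$ be cancellable, let $Z$ have finite Ulm invariants, and let $W = A \oplus Z$. Let $P$ be a countable torsion $\Sigma$-cyclic group, and let $Q$ be either $P$ or $P^\bullet$. If $(f,\beta) \colon W \oplus Q \to A$ is a split epimorphism, then so is $f + \beta h$ for some $h \colon W \to Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(2), $(f,\beta)$ is the $A$-component of an automorphism
\[ \theta = \begin{pmatrix} \varphi & \pi \\ \xi & \delta \end{pmatrix} \]
of $W \oplus Q$. Let $(\xi',\delta')$ be the second row of $\theta^{-1}$, so that $\xi'\pi + \delta'\delta = 1$. Restriction identifies $E(Q)$ with $E(P)$. In $B = P \oplus P$, consider
\[ P_1 = P \oplus 0, \qquad P_2 = \{ (\delta z, \xi'\pi z) \mid z \in P \}. \]
The map $z \mapsto (\delta z,\xi'\pi z)$ has left inverse $(\delta',1)$, so $P_2$ is a summand isomorphic to $P$.

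Let $U = U_{p,n}$. The space $U(W)$ is finite by Lemma \ref{lem:basic}(4). So the kernel $V$ of $U(\pi)$ has some finite codimension $d$ in $U(Q) = U(P)$. Since $\theta$ is an automorphism, $\theta V = \delta V$ has codimension $d + \dim U(W)$ in $U(W \oplus Q)$, and so it has codimension $d$ in $U(Q)$. Therefore $\delta V \oplus 0$ has codimension $d$ in both $U(P_1)$ and $U(P_2)$.

By Lemma \ref{lem:common}, $P_1$ and $P_2$ have a common complement. The projection onto $P_1$ along this complement has the form $(1,\chi)$, and it is bijective on $P_2$. So $\delta_1 = \delta + \chi\xi'\pi$ is an automorphism of $P$, and hence of $Q$. Adding $\chi\xi'$ times the first row of $\theta$ to the second gives an automorphism with rows $(\varphi,\pi)$ and $(\xi_1,\delta_1)$, for some $\xi_1$. It follows that $\varphi - \pi\delta_1^{-1}\xi_1$ is an automorphism of $W$. Its $A$-component is $f + \beta h$, where $h = -\delta_1^{-1}\xi_1$.
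\end{proof}

\section{From Cancellation to the Stable Range}

The next lemma is how we extract information from a test group.

\begin{lemma}\label{lem:schur}
Let $\mc{I}$ be an ideal, let $Z \subseteq G$, and let
\[ \theta = \begin{pmatrix} b & u \\ \xi & \delta \end{pmatrix} \]
be an automorphism of $A \oplus G$. Put $\beta = u|_Z$. Suppose that, modulo $\mc{I}$:
\begin{enumerate}
\item[(a)] every map $A \to G$ is congruent to a map into $Z$, and
\item[(b)] $(\delta - 1)|_Z \equiv \eta\beta$ for some $\eta \colon A \to G$.
\end{enumerate}
Then $b + \beta x$ is right invertible modulo $\mc{I}$ for some $x \colon A \to Z$.
\end{lemma}
\begin{proof}
Subtracting $\eta$ times the first row from the second, we may assume that $(\delta-1)|_Z \equiv 0$. Let $a$ and $\xi'$ be the entries of the first column of $\theta^{-1}$. Then $ba + u\xi' = 1$ and $\xi a + \delta\xi' = 0$. By (a), $\delta\xi' \equiv \xi'$, and so $\xi' \equiv -\xi a$. By (a) again, $-\xi \equiv x$ for some $x \colon A \to Z$. Then $(b + \beta x)a \equiv ba + u\xi' = 1$.
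\end{proof}

We now have everything that we need for the main theorem.

{
\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
An abelian group $A$ is cancellable if and only if $E(A)/\Fin(A)$ has $1$ in the stable range.
\end{theorem}
\addtocounter{theorem}{-1}
}

\begin{proof}
One direction is Proposition \ref{prop:suff}. For the other, let $A$ be cancellable, and write $R = E(A)$ and $T = tA$. Fix $a_0,b_0 \in R$ and let $c = 1 - b_0a_0$. By Lemma \ref{lem:right}, we must show that some element of $b_0 + cR$ is right invertible modulo $\Fin(A)$.

Say that a group $Z$ \emph{suffices} if there is a split epimorphism $(b,\beta) \colon A \oplus Z \to A$ with $b \in b_0 + cR$. Equivalently, $1 - ba$ factors through $Z$ for some $b \in b_0 + cR$ and $a \in R$. Clearly $A$ suffices, and our goal is to show that some $\Z^n$ suffices. We make two remarks.

First, we can always choose $\beta$ to factor through $c$. Indeed, $bR + cR = R$, say $ba + cr = 1$. Then $\beta = ba\beta + cr\beta$, so $(b,cr\beta)$ is also a split epimorphism. We will always make such a choice, so that $b + \beta x \in b_0 + cR$ for every $x \colon A \to Z$. Second, the set $1 - bR$ is closed under multiplication.

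\setcounter{claims}{0}
\begin{claim}\label{cl:one}
Some direct sum of a torsion group, a free group, and a cotorsion group suffices.
\end{claim}
\begin{proof}
Let $\mc{I}$ be the ideal of maps which factor through such a direct sum. Let $Z$ suffice, as witnessed by $(b,\beta)$. Choose an epimorphism $\pi \colon F \to A$ with $F$ free. Let $G_0 = Z \oplus T \oplus F$, and let $u_0 \colon G_0 \to A$ be $\beta$ on $Z$, the inclusion on $T$, and $\pi$ on $F$. Let $K = \ker u_0$, and take $G$ and $u$ from Proposition \ref{prop:tf}.

By Lemma \ref{lem:basic}(2), $(b,u)$ is the first row of an automorphism of $A \oplus G$. Let $(\xi,\delta)$ be its second row. By Proposition \ref{prop:tf}(3), after multiplying this row by $\pm 1$ we may assume that $(\delta-1)|_K$ factors through a cotorsion group $C$.

We check the hypotheses of Lemma \ref{lem:schur}. Condition (a) follows from Proposition \ref{prop:tf}(2). For (b), note that $K$ meets the summand $T$ trivially, and that $G_0/(K \oplus T) \cong A/T$ is torsion-free. So the map $K \to C$ extends to $K \oplus T$, and then to $G_0$. Thus $(\delta-1)|_{G_0}$ is congruent modulo $\mc{I}$ to a map which kills $K$. As $u_0$ is onto, such a map has the form $\eta u_0$. The claim now follows from Lemma \ref{lem:schur}.
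\end{proof}

\begin{claim}\label{cl:two}
Some direct sum of a $\Sigma$-cyclic group and a cotorsion group suffices.
\end{claim}
\begin{proof}
Let $\mc{I}$ be the ideal of maps which factor through such a direct sum. By Claim \ref{cl:one}, there is a group $Z = C \oplus Z'$ which suffices, where $C$ is cotorsion and $Z'$ is the direct sum of a torsion group and a free group. Let $(b,\beta)$ witness this. Choose a pure epimorphism $\pi \colon F \to A$ with $F$ $\Sigma$-cyclic. Let $G_0 = Z \oplus F$ and $u_0 = (\beta,\pi)$. Then $K = \ker u_0$ is pure in $G_0$. Take $G$, $u$, and $\delta$ as in the previous claim, so that $(\delta-1)|_K$ factors through a cotorsion group. Again (a) of Lemma \ref{lem:schur} holds.

Since $G/G_0$ is torsion-free, the projection $G_0 \to C$ extends to $G$. So $G = C \oplus G'$, where $G' \cap G_0 = Z' \oplus F$. The $C$-component of $(\delta-1)|_{G_0}$ is in $\mc{I}$. The $G'$-component maps $K$ into a cotorsion subgroup $D$ of $G'$. By Proposition \ref{prop:tf}(1), $D \subseteq Z' \oplus F$, which is the direct sum of a torsion group and a free group. So $D$ is torsion, and therefore algebraically compact. As $K$ is pure, the map $K \to D$ extends to $G_0$. Thus $(\delta-1)|_{G_0}$ is congruent modulo $\mc{I}$ to a map which kills $K$. This gives (b), and we apply Lemma \ref{lem:schur}.
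\end{proof}

\begin{claim}\label{cl:three}
$A^\bullet \oplus \Z^n$ suffices for some $n$.
\end{claim}
\begin{proof}
By Claim \ref{cl:two}, for some $b \in b_0 + cR$ the set $1 - bR$ contains an element $k + k'$, where $k$ factors through a torsion $\Sigma$-cyclic group $P$, and $k'$ factors through the direct sum of a cotorsion group and a free group. It also contains $(k+k')^2$.

The map $k^2$ factors as $A \to P \to T \to P \to A$. By Lemma \ref{lem:basic}(5), it therefore factors through a countable subgroup $P_0$ of $P$. The other terms of $(k+k')^2$ factor through the direct sum of a cotorsion group and a free group. Every map from $A$ to a cotorsion group extends to $A^\bullet$, and every map from $A$ to a free group factors through some $\Z^n$. So $A^\bullet \oplus \Z^n \oplus P_0$ suffices. Since $t(A^\bullet) = T$, the group $A^\bullet \oplus \Z^n$ has finite Ulm invariants, and Lemma \ref{lem:cyc} removes $P_0$.
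\end{proof}

\begin{claim}\label{cl:four}
$\Z^n \oplus P^\bullet \oplus D$ suffices for some $n$, some countable torsion $\Sigma$-cyclic group $P$, and some algebraically compact group $D$.
\end{claim}
\begin{proof}
Let $\mc{I}$ consist of the maps whose restriction to the torsion subgroup of their domain factors through a group $P \oplus tD$, with $P$ torsion $\Sigma$-cyclic and $D$ algebraically compact. This is an ideal.

Let $(b,\beta)$ witness that $Z = A^\bullet \oplus \Z^n$ suffices. Choose a pure epimorphism $\pi \colon F \to T$ with $F$ torsion and $\Sigma$-cyclic. Let $G_0 = Z \oplus F$, $u_0 = (\beta,\pi)$, and $K = t(\ker u_0)$. Then $u_0$ maps $tG_0$ onto $T$, and its kernel $K$ is pure in $tG_0$. Take $G$ and $u$ from Proposition \ref{prop:tor}. By part (2) of that proposition, every map $T \to G$ is congruent modulo $\mc{I}$ to a map into $tZ \subseteq A^\bullet$. Such a map extends to $A$, because $A/T$ is torsion-free. So:
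\begin{equation}\label{eq:lift}
\text{every map $T \to G$ is congruent to the restriction of a map $A \to Z$.}
\end{equation}
In particular, (a) of Lemma \ref{lem:schur} holds.

Complete $(b,u)$ to an automorphism of $A \oplus G$ with second row $(\xi,\delta)$, and let $q$ be given by Proposition \ref{prop:tor}(3). The group $G_0$ is the direct sum of a torsion-free group and a $\widehat{\Z}$-module, so it has an automorphism which acts as $q^{-1}$ on $tG_0$. Since $G = G_0 + tG$, this extends to an automorphism of $G$ which acts as $q^{-1}$ on $tG$. After composing the second row with it, we may assume that $(\delta-1)|_K$ factors through $tD$ for some algebraically compact $D$.

The map $K \to tD$ extends to a map $tG_0 \to D$, whose image lies in $tD$. So on $tG_0$ we have $\delta - 1 \equiv \eta'u_0$ for some $\eta' \colon T \to G$. By \eqref{eq:lift}, we may replace $\eta'$ by the restriction of a map $\eta \colon A \to Z$. Membership in $\mc{I}$ depends only on torsion subgroups, so (b) holds.

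Lemma \ref{lem:schur} now gives $b_1 = b + \beta x$ such that $1 - b_1R$ contains some $k \in \mc{I}$. Since $(b_1,\beta)$ is a split epimorphism, $1 - b_1R$ also contains some $k'$ which factors through $Z$. The product $k'k \in 1 - b_1R$ is the sum of a map which factors through $\Z^n$ and a map $\beta\phi$, where $\phi \colon A \to A^\bullet$ is in $\mc{I}$. Factor $\phi|_T$ as
\[ T \xrightarrow{\ g\ } P \oplus tD' \xrightarrow{\ h\ } A^\bullet, \]
with $P$ torsion $\Sigma$-cyclic and $D'$ algebraically compact. By Lemma \ref{lem:basic}(5) we may take $P$ to be countable. As $P^\bullet \oplus D'$ and $A^\bullet$ are cotorsion, we can extend these maps to $g \colon A \to P^\bullet \oplus D'$ and $h \colon P^\bullet \oplus D' \to A^\bullet$. Then $\phi - hg$ kills $T$, so it factors through $A/T$, and hence through $(A/T)^\bullet$. This last group is torsion-free and cotorsion, so it is algebraically compact. Thus $k'k$ factors through $\Z^n \oplus P^\bullet \oplus D' \oplus (A/T)^\bullet$.
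\end{proof}

Start with the group from Claim \ref{cl:four}. Lemma \ref{lem:ac} removes $D$, and then Lemma \ref{lem:cyc} removes $P^\bullet$. So $\Z^n$ suffices, as required.
\end{proof}

\section{Consequences}\label{sec:cons}

For Theorem \ref{thm:example} we use a realization theorem. Call a torsion-free group \emph{separable} if each of its finite subsets is contained in a finitely generated free summand. For such a group, $\Fin(A)$ is the ideal of endomorphisms of finite rank.

\begin{theorem}[Dugas and G\"obel \cite{DugasGobel85}, Corner and G\"obel \cite{CornerGobel85}]\label{thm:realize}
For each non-zero ring $S$ whose additive group is free, there is an uncountable separable torsion-free group $A$ with $E(A) = S \oplus \Fin(A)$, where $S$ is a subring.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $S$ be the localization of $\Z[x]$ at the primitive polynomials. Suppose that $f,g \in \Z[x]$ generate the unit ideal of $S$. Then no prime divides all of their coefficients, so $f + x^mg$ is primitive for large $m$. Thus $S$ has $1$ in the stable range. By Gauss's lemma, a finite-rank additive subgroup of $S$ consists of fractions $f/d$ with a fixed primitive denominator and with $f \in \Z[x]$ of bounded degree. So it is finitely generated. As $S$ is countable, its additive group is free by Pontryagin's criterion.

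Let $A$ be given by Theorem \ref{thm:realize}. By Theorem \ref{thm:main}, $A$ is cancellable. A non-zero summand of $A$ has a non-zero map to $\Z$, so it has the form $\Z \oplus B$. Consider the diagonal endomorphisms $b = \mathrm{diag}(2,1)$ and $c = \mathrm{diag}(5,0)$ of $\Z \oplus B$, which generate the unit right ideal. Each $b + ch$ is triangular, with diagonal entries $2 + 5m$ and $1$ for some integer $m$, and so it is not invertible. Thus $\Z \oplus B$ does not have the substitution property.
\end{proof}

The special role of $\Z$ disappears if we allow $G$ and $H$ to be non-abelian.

\begin{corollary}
An abelian group $A$ can be cancelled from direct products of arbitrary groups if and only if $E(A)$ has $1$ in the stable range.
\end{corollary}
\begin{proof}
The group $\Z$ cannot be cancelled from direct products \cite{Hirshon69}. So if $A$ can be, then it has no summand $\Z$, and Corollary \ref{cor:subst} applies. The converse is Evans's argument. Let $(b,u)$ be the first component of an isomorphism $A \times G \to A \times H$. Restricting the inverse to $A$ gives $ba + uv = 1$, where $v$ maps $A$ into the centre of $G$. Choose $x$ so that $w = b + uvx$ is a unit. Then $(w,u)$ is the composite of $(b,u)$ with an automorphism of $A \times G$, so $H \cong \ker(w,u) \cong G$.
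\end{proof}

Since the criterion mentions only endomorphisms of $A$, it also bounds the index sets of \cite{HH19}.

\begin{corollary}
The index set of the cancellable groups is $\Pi^1_2$. For each finite $r \geq 1$, the index set of the cancellable torsion-free groups of rank $r$ is $\Pi^0_4$ $m$-complete.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:right}, $A$ is cancellable if and only if
\[ (\forall a,b \in E(A))\,(\exists x,a' \in E(A))\quad 1 - (b + (1-ba)x)a' \in \Fin(A). \]
For countable $A$ this is $\Pi^1_2$. Being a torsion-free group of rank $r$ is $\Delta^0_3$. A choice of $r$ independent elements identifies such a group, uniformly, with a c.e.\ subgroup of $\Q^r$. Then $E(A)$ is a $\Pi^0_2$ set of rational matrices, $\Hom(A,\Z)$ is a $\Pi^0_1$ set of rational vectors, and $\Fin(A)$ is $\Sigma^0_2$. So the condition, asserted for every such choice, is $\Pi^0_4$. Hardness for $r = 1$ is proved in \cite{HH19}, and adding $\Z^{r-1}$ gives hardness for every $r$.
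\end{proof}

\begin{remark}\label{rem:large}
No fixed bound on the size of $G$ and $H$ is enough to test cancellation for all $A$. There are torsion-free groups $A$ of arbitrarily large uncountable cardinality with $E(A) = \Z$ \cite{CornerGobel85}. By Corollary \ref{cor:subst}, they are not cancellable. But if $|G| < |A|$, then every composite $A \to G \to A$ is zero. So every split epimorphism $(b,u) \colon A \oplus G \to A$ has $b = \pm 1$, and its kernel is isomorphic to $G$.
\end{remark}

\end{document}
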